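\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Qs}{Qsym}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\cP}{\mathcal P}
\newcommand{\RP}{\mathcal{RP}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}

\begin{document}
\title{Polytopes, quasi-symmetric functions and an involution}
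\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the results of Buchstaber and
Erokhovets on the homomorphisms from the rings of convex polytopes to
quasi-symmetric functions. These results describe the images by functional
equations, identify the ring of face operators and its dual, and show that the
images are polynomial rings over $\Q$. We read one of the equations as
invariance under an involution that exchanges two linear forms $u$ and $v$. The
segment and the triangle provide $u+v$ and $uv$, the cone provides the
inductive step, and the description of the images over $\Z$ follows in a few
lines. No basis of polytopes, determinant or $cd$-index is needed. Together
with Borel's theorem on Hopf algebras, the same involution shows that the images
are already polynomial rings over $\Z$.
\end{abstract}

\section{Introduction}

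The linear relations between flag numbers of convex polytopes were found by
M.~Bayer and L.~Billera \cite{BB}. That these relations hold is a direct
consequence of Euler's formula. The work lies in the converse, where one has to
produce enough polytopes.

V.~Buchstaber and N.~Erokhovets \cite{BE} placed this subject in the framework
of two rings. The ring $\cP$ is spanned by polytopes with the direct product,
and the ring $\RP$ by polytopes and the empty set with the join. Flag numbers
define ring homomorphisms
\[
f\colon\cP\to\Qs[\alpha],\qquad F\colon\RP\to\Qs,\qquad
f_{\RP}\colon\RP\to\Qs[\alpha],
\]
where $\Qs$ is the ring of quasi-symmetric functions. Let $\cE\subset\Qs$ be
the subring defined by the equations
\[
g(\dots,t_{q},x,-x,t_{q+1},\dots)=g(\dots,t_q,t_{q+1},\dots),
\]
and let $\cT\subset\cE[\alpha]$ be the subring defined by the further equations
\[
g(-\alpha;t_1,\dots,t_r,\alpha)=g(\alpha;t_1,\dots,t_r).
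\]
The central result of \cite{BE} (Theorems 6.3 and 10.12 there) is that
$F(\RP)=\cE$ and $f(\cP)=\cT$ over the integers, with a similar description of
$f_{\RP}(\RP)$. Its dual form, headed ``Main theorem'' in \cite[Section 7.1]{BE},
identifies $\cE$ with the graded dual of the ring $\cD$ of face operators. It
comes with a presentation of $\cD$ \cite[Theorem 5.1]{BE} and with the theorem
that the images are polynomial rings over $\Q$ \cite[Theorem 8.1]{BE}. We prove
all these statements from the definitions.

The proof in \cite{BE} refines that of \cite{BB}. One reduces all flag numbers
to a Fibonacci number of them, evaluates these on iterated cones and bipyramids,
and shows that the resulting matrix has determinant $1$. A different basis of
polytopes is due to G.~Kalai \cite{K}. The shortest earlier route to the spanning
property that we know uses the $cd$-index of J.~Fine (see the survey \cite{B}).
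One first shows that the solutions of the relations are the $cd$-polynomials
\cite{BK}. One then expresses the cone and the prism by derivations of the
algebra of $cd$-polynomials \cite{ER}, and combines these operators to reach
every word \cite{BER}. Each of these proofs parametrizes the solutions and then
matches the parametrization with polytopes.

Our argument needs neither step. The equations of $\cT$ express invariance under
an involution that exchanges $u=\sum t_i$ and $v=u+\alpha$. Both $u+v$ and $uv$
lie in the ring $\cS=f(\cP)$, so $\cS+u\cS$ is a ring. The cone formula puts
$F(\RP)$ inside this ring, and the invariant elements of this ring lie in $\cS$.
Thus surjectivity of $F$ up to degree $n$ gives surjectivity of $f$ in degree
$n$, which is surjectivity of $F$ in degree $n+1$. The Fibonacci numbers appear
afterwards, as a corollary. We do not use or reprove the fact that the particular
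polytopes of \cite{BB} form a basis.

Several ingredients are known. The identities of Propositions \ref{Phi} and
\ref{maps} and the cone formula \eqref{cone} all occur in \cite{BE}; we include
their short proofs. Splitting a ring over the invariants of a reflection by a
divided difference is classical, see \cite{D}. The algebra $\cD\otimes\Q$ was
studied by L.~Billera and N.~Liu \cite{BL}. Its dual $\cE\otimes\Q$ is the peak
algebra of J.~Stembridge \cite{S,BMSW,ABS}, for which explicit polynomial
generators were found by S.~Hsiao and by Y.~Li (see \cite{Li}). What we have not
found in the literature is the induction through the ring $\cS+u\cS$, and the
resulting description of $f(\cP)$ by symmetric polynomials in $u$ and $v$.

The material is arranged as follows.

Section 2 collects the definitions.
\begin{itemize}
\item[-] Part 2.1 concerns polytopes and face operators;
\item[-] part 2.2 introduces the ring $\cE$;
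\item[-] part 2.3 introduces the involution.
\end{itemize}

Section 3 treats the three homomorphisms.
\begin{itemize}
\item[-] Part 3.1 defines them;
\item[-] part 3.2 contains the main theorem and its proof;
\item[-] part 3.3 restates it in finitely many variables, as in \cite{BE}.
\end{itemize}

Section 4 describes $\cD$ and $\cD^*$, and Section 5 proves polynomiality over
$\Q$. Section 6, on which nothing else depends, proves polynomiality over $\Z$
and answers Question 7.15 of \cite{BE}.

\section{Polytopes and quasi-symmetric functions}

All degrees below are half of those in \cite{BE}. The component of degree $n$ of
a graded group $A$ is written $A_n$.

\subsection{Rings of polytopes}

\begin{defin}
Let $\cP$ be the free abelian group on the combinatorial types of non-empty
convex polytopes. It is a ring under the direct product, graded by $\dim P$. Let
$\RP=\Z\varnothing\oplus\cP$, where $\dim\varnothing=-1$. It is a ring under the
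join, graded by $\dim P+1$. The \emph{cone} $CP$ is the join of $P$ with a point
$\pt$.
\end{defin}

We use only the following standard facts (see \cite{Z}). The non-empty faces of
a product are the products of non-empty faces of the factors. The faces of a join
are the joins of faces of the factors. In both cases codimensions add. Finally,
Euler's formula holds for every face $G\ne P$, including $G=\varnothing$:
\[
\sum_{G\subseteq H\subseteq P}(-1)^{\dim H}=0 .
\]

\begin{defin}
The \emph{face operator} $d_k$ takes a polytope to the sum of its faces of
codimension $k$. The empty face is counted in $\RP$ and omitted in $\cP$. Put
$\Phi(x)=\sum_{k\ge0}d_kx^k$. For a list of variables $\bt=(t_1,\dots,t_r)$ put
$\Phi(\bt)=\Phi(t_r)\cdots\Phi(t_1)$.
\end{defin}

\begin{prop}\label{Phi}
On both $\cP$ and $\RP$ the operator $\Phi(x)$ is a ring homomorphism, and
$\Phi(-x)\Phi(x)=1$.
\end{prop}
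\begin{proof}
The first claim restates the description of faces. A face $G$ contributes to
$\Phi(-x)\Phi(x)P$ with the coefficient
$x^{\dim P-\dim G}\sum_{G\subseteq H\subseteq P}(-1)^{\dim H-\dim G}$, which
vanishes unless $G=P$.
\end{proof}

\subsection{Quasi-symmetric functions}

For a composition $\omega=(j_1,\dots,j_k)$ of length $l(\omega)=k\ge0$ put
\[
M_\omega=\sum_{i_1<\dots<i_k}t_{i_1}^{j_1}\cdots t_{i_k}^{j_k}.
\]
These series form a $\Z$-basis of the ring $\Qs$. We grade $\Qs[\alpha]$ by
$\deg t_i=\deg\alpha=1$ and write its elements as $g=\sum g_\omega M_\omega$ with
$g_\omega\in\Z[\alpha]$. We evaluate $g$ on a finite list of variables by setting
the remaining ones to zero. Inserting a zero into the list does not change the
value. If $g$ has degree at most $r$ in the $t_i$, then it is determined by its
value on $(t_1,\dots,t_r)$.

\begin{defin}
Let $\cE$ be the graded subring of all $g\in\Qs$ such that
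$g(\bs,x,-x,\bt)=g(\bs,\bt)$ for all finite, possibly empty, lists $\bs,\bt$.
\end{defin}

The same equations define $\cE[\alpha]$ in $\Qs[\alpha]$. Expanding in powers of
$x$ gives
\begin{equation}\label{DS}
g(\bs,x,-x,\bt)-g(\bs,\bt)=\sum_{\omega,\,\omega',\,m\ge2}
\Bigl(\sum_{i+j=m}(-1)^jg_{(\omega,i,j,\omega')}\Bigr)
M_\omega(\bs)\,x^m\,M_{\omega'}(\bt).
\end{equation}
Here $i,j\ge0$ and zero parts are deleted; the terms with $m=1$ cancel.

\subsection{Involution}

\begin{defin}
Define a graded ring endomorphism $\iota$ of $\Qs[\alpha]$ by
\[
(\iota g)(\alpha;\bt)=g(-\alpha;\bt,\alpha).
\]
Explicitly, $\iota\alpha=-\alpha$ and
$\iota M_{(\omega,j)}=M_{(\omega,j)}+\alpha^jM_\omega$. Since
$\iota g\equiv g\pmod\alpha$, we can put
\[
\delta g=\frac{\iota g-g}{\alpha}.
\]
Finally, let $\cT=\{g\in\cE[\alpha]:\iota g=g\}$, $u=M_{(1)}\in\cE$ and
$v=u+\alpha$.
\end{defin}

\begin{prop}\label{inv}
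\begin{enumerate}
\item $\iota$ is an involution of $\cE[\alpha]$ that exchanges $u$ and $v$.
\item $\delta(\cE[\alpha])\subseteq\cT$, and $\delta(a+ub)=b$ for $a,b\in\cT$.
\item $\delta\colon\Qs_{n+1}\to\Qs[\alpha]_n$ is a bijection for every $n\ge0$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Appending $\alpha$ to the list preserves the equations of $\cE[\alpha]$, and
$(\iota^2g)(\alpha;\bt)=g(\alpha;\bt,\alpha,-\alpha)=g(\alpha;\bt)$. Clearly
$\iota u=v$.

2. The numerator and the denominator of $\delta g$ both change sign under
$\iota$. Also $\iota(a+ub)-(a+ub)=(v-u)b=\alpha b$.

3. We have $\delta M_{(\omega,j)}=\alpha^{j-1}M_\omega$.
\end{proof}

\section{Generalized $f$-polynomial}

\subsection{Definition}

\begin{defin}
Consider the ring homomorphisms $\xi_\alpha(P)=\alpha^{\dim P}$ on $\cP$ and
$\varepsilon_\alpha(P)=\alpha^{\dim P+1}$ on $\RP$. In particular,
$\varepsilon_0$ takes the coefficient of $\varnothing$. Put
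\[
f(p)=\xi_\alpha\Phi(\bt)p\quad(p\in\cP),\qquad
F(p)=\varepsilon_0\Phi(\bt)p,\quad
f_{\RP}(p)=\varepsilon_\alpha\Phi(\bt)p\quad(p\in\RP).
\]
\end{defin}

These expressions are quasi-symmetric, because
\begin{equation}\label{expand}
\Phi(\bt)=\sum_{\omega=(j_1,\dots,j_k)}M_\omega(\bt)\,d_{j_k}\cdots d_{j_1}.
\end{equation}
By Proposition \ref{Phi} all three maps are graded ring homomorphisms. The map
$F$ is written $F^*$ in \cite{BE}. It differs from R.~Ehrenborg's function
\cite{E} by reversing the order of the variables, which preserves $\cE$.

\begin{prop}\label{maps}
We have $F(\RP)\subseteq\cE$ and $f_{\RP}=\iota F$. For $p\in\cP$ we have
$f(p)=\delta F(p)$. In particular, $f(\cP)\subseteq\cT$.
\end{prop}
\begin{proof}
The first claim follows from $\Phi(-x)\Phi(x)=1$, and the second from
$\varepsilon_0\Phi(\alpha)=\varepsilon_\alpha$. The element $\Phi(\bt)p$ computed
in $\RP$ is $F(p)\varnothing$ plus the same element computed in $\cP$. Applying
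$\varepsilon_\alpha$ gives $\iota F(p)=F(p)+\alpha f(p)$.
\end{proof}

\subsection{Main theorem}

\begin{thm}\label{main}
$F(\RP)=\cE$, \ $f(\cP)=\cT$, \ and \ $f_{\RP}(\RP)=\iota\cE$.
\end{thm}
\begin{proof}
Write $\cS$ for the subring $f(\cP)$ of $\cT$.

\begin{lemma}\label{key}
$\cS+u\cS$ is a ring that contains $\alpha$ and $F(\RP)$.
\end{lemma}
\begin{proof}
Since $F(\pt)=u$, we have $F(CP)=uF(P)$. For $P\ne\varnothing$ we apply $\delta$
and use $\iota F(P)=F(P)+\alpha f(P)$ to get
\begin{equation}\label{cone}
f(CP)=F(P)+v\,f(P).
\end{equation}
For the segment $I=C\pt$ and the triangle $\Delta^2=CI$ this gives
\[
f(I)=u+v,\qquad f(\Delta^2)=u^2+uv+v^2 .
\]
So $\cS$ contains $u+v$ and $uv=f(I)^2-f(\Delta^2)$. Now $u^2=(u+v)u-uv$ shows
that $\cS+u\cS$ is a ring. It contains $u$ and $u+v$, hence $v$ and
$\alpha=v-u$. By \eqref{cone} it contains $F(P)$ for $P\ne\varnothing$, and
$F(\varnothing)=1$.
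\end{proof}

We have $\cE_0=\Z=F(\Z\varnothing)$. Suppose that $\cE_k\subseteq F(\RP)$ for all
$k\le n$.

Let $h\in\cT_n$. Then $h$ is a polynomial in $\alpha$ with coefficients in
$\cE_0,\dots,\cE_n$, so by the lemma $h=a+ub$ with $a,b\in\cS$. But
$b=\delta h=0$. Hence $h\in\cS$, and therefore $\cT_n=f(\cP_n)$.

Let $g\in\cE_{n+1}$. Then $\delta g\in\cT_n$, so $\delta g=f(p)=\delta F(p)$ for
some $p\in\cP_n$. Since $\delta$ is injective on $\Qs_{n+1}$, we get $g=F(p)$.

This completes the induction and proves the first two equalities. The third
follows from $f_{\RP}=\iota F$.
\end{proof}

\begin{cor}\label{fib}
The series $\tau(x)=\sum_n\rank(\cT_n)\,x^n$ equals $1/(1-x-x^2)$. The
corresponding series for $\cE$ is $1+x\tau(x)$.
\end{cor}
\begin{proof}
The second claim holds because $\delta$ maps $\cE_{n+1}$ bijectively onto
$\cT_n$. The theorem and the lemma give $\cE[\alpha]=\cT+u\cT$, and this sum is
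direct since $\delta(a+ub)=b$. Hence $(1+x\tau)/(1-x)=(1+x)\tau$.
\end{proof}

\begin{exam}
The $m$-gon has $f=\alpha^2+m\,uv$. The group $\cT_2$ has the basis $(u+v)^2$,
$uv$, and the discriminant $\alpha^2=(u+v)^2-4uv$ equals
$f(4\Delta^2-3\,I\times I)$.
\end{exam}

\subsection{Finitely many variables}

\begin{cor}\label{finite}
Let $r\ge\max(n,1)$. For a homogeneous polynomial
$g\in\Qs[t_1,\dots,t_r][\alpha]$ of degree $n$ consider the equations
\begin{align}
g(\alpha;\dots,t_{q-1},x,-x,t_{q+2},\dots)
 &=g(\alpha;\dots,t_{q-1},0,0,t_{q+2},\dots),\quad 1\le q<r,\label{A}\\
g(-\alpha;t_1,\dots,t_{r-1},\alpha)&=g(\alpha;t_1,\dots,t_{r-1},0),\label{B}\\
g(-\alpha;t_1,\dots,t_{r-1},\alpha)&=g(0;t_1,\dots,t_{r-1},0).\label{C}
\end{align}
After restriction to $t_1,\dots,t_r$,
\begin{enumerate}
\item $f(\cP_n)$ is the set of solutions of \eqref{A} and \eqref{B};
\item $f_{\RP}(\RP_n)$ is the set of solutions of \eqref{A} and \eqref{C};
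\item $F(\RP_n)$ is the set of solutions of \eqref{A} not involving $\alpha$.
\end{enumerate}
\end{cor}
\begin{proof}
The polynomial $g$ is the restriction of a unique element of $\Qs[\alpha]_n$,
which we also call $g$. Every term of \eqref{DS} has
$l(\omega)+l(\omega')\le n-2\le r-2$, so it is visible in \eqref{A} for
$q=l(\omega)+1$. Thus \eqref{A} means that $g\in\cE[\alpha]$.

The differences $\iota g-g$ and $\iota g-g|_{\alpha=0}$ are divisible by
$\alpha$, so they have degree at most $r-1$ in the $t_i$. Thus \eqref{B} means
that $\iota g=g$, and \eqref{C} means that $\iota g=g|_{\alpha=0}$. For
$g\in\cE[\alpha]$ the last condition is equivalent to $g\in\iota\cE$, since
$\iota$ is an involution congruent to the identity modulo $\alpha$. It remains to
apply Theorem \ref{main}.
\end{proof}

\begin{rem}
Let $\dim P=n$. By \eqref{expand} the coefficient of $M_{(j_1,\dots,j_k)}$ in
$F(P)$ is the flag number $f_S(P)$ for
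$S=\{n-j_1,\dots,n-j_1-\dots-j_{k-1}\}$. In this notation the vanishing of the
inner sums in \eqref{DS} reads
\[
\sum_{a<c<b}(-1)^{c-a-1}f_{S\cup\{c\}}=\bigl(1+(-1)^{b-a}\bigr)f_S,
\]
where $a<b$ are consecutive elements of $S\cup\{-1,n\}$ and $b-a=m\ge2$. These
are the relations of \cite{BB}. The other two systems of equations are equivalent
to the same relations, because $\delta$ and $\iota$ carry $\cE_{n+1}$ bijectively
onto their solution sets, and $F(P)$ to $f(P)$ and $f_{\RP}(P)$.
\end{rem}

\section{Structure of $\cD$ and $\cD^*$}

\begin{defin}
Let $\cD$ be the ring generated by the operators $d_k$ on either $\cP$ or $\RP$,
graded by $\deg d_k=k$, and let $\cD^*$ be its graded dual. Let
$\cZ=\Z\langle Z_1,Z_2,\dots\rangle$ with $\deg Z_k=k$ and $Z_0=1$. Put
$\cU=\cZ/J$, where the two-sided ideal $J$ is generated by
\[
e_m=\sum_{i+j=m}(-1)^jZ_iZ_j,\qquad m\ge2 .
\]
Let $\mathsf L,\mathsf R\colon\cZ\to\cD$ be the homomorphism and the
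anti-homomorphism with $Z_k\mapsto d_k$.
\end{defin}

We identify $\Qs$ with the graded dual of $\cZ$ by
$\langle g,Z_{j_1}\cdots Z_{j_k}\rangle=g_{(j_1,\dots,j_k)}$. Formula \eqref{DS}
then says that $J^\perp=\cE$.

\begin{thm}\label{D}
For either ring of polytopes the following hold.
\begin{enumerate}
\item The embedding $\mathsf R^*\colon\cD^*\to\Qs$ has image $\cE$. So for
$r\ge n\ge1$ the image of $\cD^*_n$ in $\Qs[t_1,\dots,t_r]$ consists of the
homogeneous solutions of \eqref{A} of degree $n$.
\item $\mathsf L$ induces an isomorphism $\cU\simeq\cD$.
\end{enumerate}
\end{thm}
\begin{proof}
1. Put $K=\Ker\mathsf R$, so that the image of $\mathsf R^*$ is $K^\perp$.
Proposition \ref{Phi} gives $J\subseteq K$, hence $K^\perp\subseteq\cE$.
Conversely, let $g\in\cE$ and $z\in K$. In the case of $\RP$ write $g=F(p)$. By
\eqref{expand},
\[
\langle g,z\rangle=\varepsilon_0(\mathsf R(z)p)=0 .
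\]
In the case of $\cP$ write $g+\iota g=f(p)$ and set $\alpha=0$. This gives
$2\langle g,z\rangle=\xi_0(\mathsf R(z)p)=0$. So $K^\perp=\cE$ in both cases.

2. Here we use the normal form of \cite{BB,BE}. The relation $e_m=0$ writes
$Z_1Z_{m-1}$ as an integer combination of the lexicographically larger words
$Z_iZ_{m-i}$, $2\le i\le m$. Therefore $\cU_n$ is spanned by the words of degree
$n$ in which $Z_1$ can occur only as the last letter. These words are counted by
the series
\[
\frac{1+x}{1-x^2-x^3-\cdots}=\frac{1-x^2}{1-x-x^2}=1+x\tau(x).
\]
By Corollary \ref{fib} their number in degree $n$ is the rank of
$\cE_n=\Hom(\cU_n,\Z)$. So they form a basis of $\cU_n$, and an element of $\cZ$
orthogonal to $\cE$ lies in $J$. Thus $K=J$. Reversal of words takes $e_m$ to
$\pm e_m$, so $\Ker\mathsf L=J$ as well.
\end{proof}

\section{Multiplicative structure of $f(\cP)\otimes\Q$}

The function $g(\bs,\bt)$ defines the usual comultiplication $\Delta g$ in $\Qs$.
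If $g\in\cE$, this function satisfies the equations of $\cE$ in $\bs$ and in
$\bt$ separately. Being the solution set of homogeneous linear equations, $\cE_n$
is a direct summand of $\Qs_n$. Hence $\Delta\cE\subseteq\cE\otimes\cE$.

\begin{thm}\label{poly}
The ring $F(\RP)\otimes\Q\simeq f_{\RP}(\RP)\otimes\Q\simeq\cD^*\otimes\Q$ is a
polynomial ring on homogeneous generators $y_1=u,y_2,y_3,\dots$. The ring
$f(\cP)\otimes\Q$ is a polynomial ring on
\[
u+v,\qquad uv,\qquad z_i=y_i-u\,\delta y_i\quad(i\ge2).
\]
\end{thm}
\begin{proof}
The first three rings are isomorphic to $H=\cE\otimes\Q$. For $H$ we recall the
classical argument of Hopf and Leray (cf.\ \cite{MM}). Let $H_+$ be the ideal of
elements without constant term. Choose homogeneous elements $y_1=u,y_2,\dots$ of
non-decreasing degrees that give a basis of $H_+/H_+^2$. They generate $H$. Let
$\lambda_1,\lambda_2,\dots$ be the dual functionals on $H$, vanishing on
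$\Q+H_+^2$. Then
\[
\lambda_m(gh)=\lambda_m(g)h(0)+g(0)\lambda_m(h),
\]
so $\partial_m=(\lambda_m\otimes1)\Delta$ is a derivation of $H$. The left factors
in $\Delta y_i-y_i\otimes1$ have degree less than $\deg y_i$. Hence
$\partial_my_m=1$, and $\partial_my_i=0$ for $i<m$. Suppose there is a non-zero
polynomial relation between the $y_i$. Take one of least total degree, and let
$y_m$ be the last generator in it. Applying $\partial_m$ gives a non-zero relation
of smaller degree, a contradiction. So $H=\Q[y_1,y_2,\dots]$.

Now let $i\ge2$. Since $H_1=\Q u$, we have $\deg y_i\ge2$. So $u\,\delta y_i$ is a
polynomial in $\alpha$ and in generators of degree less than $\deg y_i$. The
change of variables from $y_i$ to $z_i$ is therefore triangular, and
\[
H[\alpha]=\Q[u,v,z_2,z_3,\dots]
\]
is a polynomial ring on these elements. By Proposition \ref{inv} we have
$\delta z_i=0$. Thus $\iota$ fixes each $z_i$ and exchanges $u$ with $v$. Its ring
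of invariants $\cT\otimes\Q$ is $\Q[u+v,uv,z_2,z_3,\dots]$.
\end{proof}

\begin{cor}
The numbers $k_n$ of generators of $f(\cP)\otimes\Q$ of degree $n$ are determined
by $\prod_{n\ge1}(1-x^n)^{-k_n}=1/(1-x-x^2)$.
\end{cor}
\begin{proof}
Compare Theorem \ref{poly} with Corollary \ref{fib}.
\end{proof}

\section{Applications over the integers}

Here we use one further result, Borel's theorem \cite[Theorem 7.11]{MM}: a
connected graded commutative Hopf algebra of finite type over a perfect field is,
as an algebra, a tensor product of algebras with one generator. It is applied with
all degrees doubled. The passage from fields to $\Z$ is the one used by A.~Baker
and B.~Richter for $\Qs$ \cite[Section 2]{BR}.

\begin{prop}
Theorem \ref{poly} holds with $\Z$ in place of $\Q$.
\end{prop}
\begin{proof}
For a prime $p$ the Hopf algebra $\cE\otimes\mathbb F_p$ embeds in
$\mathbb F_p[[t_1,t_2,\dots]]$, because $\cE$ is a direct summand of $\Qs$. So it
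has no nilpotents, and by Borel's theorem it is a polynomial ring. Thus
$\cE\otimes k$ is a polynomial ring for every prime field $k$. Its number of
generators of degree $n$ is $\dim_k(\cE_+/\cE_+^2)_n\otimes k$. This number is
determined by the ranks of the groups $\cE_j$, so it does not depend on $k$.
Hence the finitely generated group $(\cE_+/\cE_+^2)_n$ is free.

We may therefore choose $y_1=u,y_2,\dots$ in $\cE$ so that they give a $\Z$-basis
of $\cE_+/\cE_+^2$. They generate $\cE$, and they are algebraically independent by
the proof of Theorem \ref{poly}. The second half of that proof is valid over $\Z$.
\end{proof}

Question 7.15 of \cite{BE} asks for the image over $\Z$ of the map
$\varphi_0(p)=f(p)|_{\alpha=0}$ from $\cP$ to $\cD^*\simeq\cE$.

\begin{prop}
An element $g\in\cE$ lies in $\varphi_0(\cP)$ if and only if $g_\omega$ is even for
every composition $\omega$ with last part $1$.
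\end{prop}
\begin{proof}
Put $g'=(\delta g)|_{\alpha=0}=\sum_\omega g_{(\omega,1)}M_\omega\in\cE$. If
$h=g+\alpha h_1+\alpha^2h_2+\cdots$ lies in $\cT$, then
$0=(\delta h)|_{\alpha=0}=g'-2h_1$. Conversely, let $g'=2w$ with $w\in\Qs$. Then
$w\in\cE$, and the element $(g-u\,\delta g)+(uw+\iota(uw))$ of $\cT=f(\cP)$ equals
$g$ at $\alpha=0$.
\end{proof}

\begin{thebibliography}{BMSW}

\bibitem[ABS]{ABS} M.~Aguiar, N.~Bergeron, F.~Sottile, \emph{Combinatorial Hopf
algebras and generalized Dehn--Sommerville relations}, Compos. Math. 142 (2006),
1--30.

\bibitem[BR]{BR} A.~Baker, B.~Richter, \emph{Quasisymmetric functions from a
topological point of view}, Math. Scand. 103 (2008), 208--242;
arXiv:math/0605743.

\bibitem[B]{B} M.~Bayer, \emph{The $cd$-index: a survey}, arXiv:1901.04939.

\bibitem[BB]{BB} M.~Bayer, L.~Billera, \emph{Generalized Dehn--Sommerville
relations for polytopes, spheres and Eulerian partially ordered sets}, Invent.
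Math. 79 (1985), 143--157.

\bibitem[BK]{BK} M.~Bayer, A.~Klapper, \emph{A new index for polytopes}, Discrete
Comput. Geom. 6 (1991), 33--47.

\bibitem[BMSW]{BMSW} N.~Bergeron, S.~Mykytiuk, F.~Sottile, S.~van Willigenburg,
\emph{Noncommutative Pieri operators on posets}, J. Combin. Theory Ser. A 91
(2000), 84--110.

\bibitem[BER]{BER} L.~Billera, R.~Ehrenborg, M.~Readdy, \emph{The $cd$-index of
zonotopes and arrangements}, in: Mathematical Essays in Honor of Gian-Carlo Rota,
Birkh\"auser, 1998, 23--40.

\bibitem[BL]{BL} L.~Billera, N.~Liu, \emph{Noncommutative enumeration in graded
posets}, J. Algebraic Combin. 12 (2000), 7--24.

\bibitem[BE]{BE} V.~Buchstaber, N.~Erokhovets, \emph{Polytopes, Hopf algebras and
Quasi-symmetric functions}, arXiv:1011.1536. See also their survey in Russian
Math. Surveys 66:2 (2011), 271--367.

\bibitem[D]{D} M.~Demazure, \emph{Invariants sym\'etriques entiers des groupes de
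Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

\bibitem[E]{E} R.~Ehrenborg, \emph{On posets and Hopf algebras}, Adv. Math. 119
(1996), 1--25.

\bibitem[ER]{ER} R.~Ehrenborg, M.~Readdy, \emph{Coproducts and the $cd$-index},
J. Algebraic Combin. 8 (1998), 273--299.

\bibitem[K]{K} G.~Kalai, \emph{A new basis of polytopes}, J. Combin. Theory
Ser. A 49 (1988), 191--209.

\bibitem[Li]{Li} Y.~Li, \emph{Towards a polynomial basis of the algebra of peak
quasisymmetric functions}, arXiv:1605.08879.

\bibitem[MM]{MM} J.~Milnor, J.~Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. 81 (1965), 211--264.

\bibitem[S]{S} J.~Stembridge, \emph{Enriched $P$-partitions}, Trans. Amer. Math.
Soc. 349 (1997), 763--788.

\bibitem[Z]{Z} G.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in
Mathematics 152, Springer, 1995.

\end{thebibliography}
\end{document}
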